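\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{iconj}[ithm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{iremark}[ithm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fac}{Fac}

\begin{document}
\title[Symmetric points and Picard rank]{Symmetric lattice points of smooth polytopes with bounded Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjectures of Ewald and Nill predict that $P\cap-P$ contains a lattice basis whenever $P$ is a smooth lattice polytope with the origin in its interior. We prove this when the edges of $P$ are longer than a bound that depends only on the Picard rank $\rho$, and not on the dimension. In particular, the strong form of Ewald's conjecture holds for smooth toric Fano varieties of pseudo-index at least $9\rho^22^\rho$. With no assumption on the edges, we show that $P\cap-P$ contains all but $9\rho^34^\rho$ elements of a lattice basis. The proofs use factorisations of monomials in the Cox ring.
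\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}

A basic question in the classification of toric Fano varieties is how large the coordinates of their ray generators have to be. Ewald \cite{ewa} suggested that in the smooth case the entries $0,\pm1$ always suffice.

It is convenient to phrase this dually. Let $P$ be a full-dimensional lattice polytope for a lattice $M\cong\Z^n$. It is \emph{smooth} if the primitive edge vectors at each vertex form a basis of $M$. It is \emph{monotone} if, in addition, the origin is an interior point at lattice distance one from every facet. Monotone polytopes are the anticanonical polytopes of smooth toric Fano varieties, and Ewald's question asks for a basis of $M$ inside $P\cap-P$. These symmetric lattice points also govern the displacement of Lagrangian torus fibres by probes \cite{mcd}.

The question has been answered affirmatively by computer for $n\leq7$ \cite{obr}. In arbitrary dimension there is the following result of Crespo--Pelayo--Santos.

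\begin{ithm}[{\cite[Thm.~4.14]{cps}}]\label{thm:cps}
Let $P$ be a monotone polytope that contains, at each vertex, the parallelepiped spanned by the primitive edge vectors. Then every facet of $P$ contains a basis of $M$ lying in $P\cap-P$.
\end{ithm}

The behaviour of symmetric points in toric bundles is studied in \cite{cps,mcd}. More recently, Tu \cite{tu} has produced a nonzero symmetric point under a hypothesis on the unimodular defect.

\subsection{Main results and conjectures}

We consider the following two statements.

\begin{iconj}[Ewald; strong form as in \cite{mcd,obr}]\label{conj:ewald}
Every facet of a monotone polytope $P$ contains a basis of $M$ lying in $P\cap-P$.
\end{iconj}

\begin{iconj}[Nill; see \cite{cps}]\label{conj:nill}
If $P$ is smooth and has the origin in its interior, then $P\cap-P$ contains a basis of $M$.
\end{iconj}

We do not settle either conjecture in full. We prove two partial results whose constants are independent of the dimension. If $P$ has $n+\rho$ facets then its toric variety has Picard rank $\rho$, and we call $\rho$ the Picard rank of $P$.

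\begin{ithm}[Thm.~\ref{thm:long}]\label{ithm:long}
Conjectures \ref{conj:ewald} and \ref{conj:nill} hold for polytopes of Picard rank $\rho$ all of whose edges have lattice length at least $9\rho^22^\rho$.
\end{ithm}

If short edges are allowed we lose only boundedly many basis vectors.

\begin{ithm}[Thm.~\ref{thm:almost}]\label{ithm:almost}
Let $P$ be a smooth $n$-dimensional polytope of Picard rank $\rho$ with the origin in its interior. Then $M$ has a basis with at least $n-9\rho^34^\rho$ elements in $P\cap-P$.
\end{ithm}

The pseudo-index of a smooth toric Fano variety is the least lattice length of an edge of its monotone polytope. The theorems therefore give the following.

\begin{icor}
Let $X$ be a smooth toric Fano variety of Picard rank $\rho$.
\begin{enumerate}
\item If the pseudo-index of $X$ is at least $9\rho^22^\rho$, then in suitable lattice coordinates all ray generators of $X$ lie in $\{0,\pm1\}^n$.
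\item In general there are lattice coordinates of which all but at most $9\rho^34^\rho$ take only the values $0,\pm1$ on the ray generators.
\end{enumerate}
\end{icor}

To prove Thm.~\ref{ithm:long} we regard symmetric points as factors of a monomial in the Cox ring. The long edges allow us to remove a few variables from this monomial, after which every remaining variable is small compared with the classes to be realised. We then round a real factorisation, and absorb the rounding error in a factor supported on a tower of projective bundles.

\begin{iremark}
The hypothesis of Thm.~\ref{ithm:long} does not imply that of Thm.~\ref{thm:cps}. The $\pr^k$-bundle over $\pr^k$ with primitive relations $u_0+\dots+u_k=0$ and $v_0+\dots+v_k=2u_0$ has pseudo-index $k-1$. Its monotone polytope has a face that is a $k$-simplex with edges of length $k-1$, so it does not contain the corner parallelepipeds there.

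Nor does the hypothesis impose a bundle structure. Take any smooth projective toric variety and a divisor $\sum s_iD_i$, with all $s_i>0$, whose class is $k$ times an ample class. Replacing the $i$th Cox variable by $s_i$ variables of the same degree gives a smooth toric Fano variety with the same Picard group and nef cone, and with pseudo-index at least $k$.
\end{iremark}

\begin{iremark}
The exponential in our bounds enters only through the number $m<2^\rho$ of blocks in Def.~\ref{def:block}. We prove both theorems with bounds that are polynomial in $\rho$ and $m$.
\end{iremark}

\section{Background}

\subsection{Polytopes and monomials}

We use \cite{cls} as a general reference. Let $X$ be a smooth projective toric variety of dimension $n\geq1$ with ray generators $v_1,\dots,v_r$, and let $D_1,\dots,D_r\in\Pic(X)\cong\Z^\rho$ be the corresponding divisor classes. For $x\in\R^r$ and $T\subseteq\{1,\dots,r\}$ put
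$$\deg x=\sum_ix_iD_i,\qquad |x|=\sum_i|x_i|,\qquad x(T)=\sum_{i\in T}x_i.$$
Inequalities between vectors are taken coordinatewise, and $e_1,\dots,e_r$ is the standard basis. We view $s\in\N^r$ as a multiset with $s_i$ \emph{units} of index $i$, each of class $D_i$. The map $p\mapsto(\langle p,v_i\rangle)_i$ identifies $M$ with $\Z^r\cap\ker(\deg)$.

A \emph{cobasis} is the complement of the index set of a maximal cone. The classes indexed by a cobasis form a $\Z$-basis of $\Pic(X)$. A real class is nef (resp.~ample) exactly when its coordinates in every cobasis are nonnegative (resp.~positive). For ample $L$ these coordinate vectors are the vertices of the polytope
$$P_L=\{x\in\R^r_{\geq0}:\deg x=L\}.$$
For an integral class $L$ let $\ell(L)$ be the minimum of $L\cdot C$ over the invariant curves $C$. When $L$ is ample this is the least lattice length of an edge of $P_L$. The next lemma is a form of a result of Musta\c{t}\u{a} \cite{mus}.

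\begin{lemma}\label{lem:nef}
Let $L\in\Pic(X)$ be ample. If $y\in\R^r_{\geq0}$ and $|y|\leq\ell(L)$, then $L-\deg y$ is nef. If $y$ is also integral, then $\ell(L-\deg y)\geq\ell(L)-|y|$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(L)$ and let $x$ be the vertex of $P_L$ belonging to a cobasis $B$. If $i\notin B$, the edge at $x$ along which the $i$th coordinate increases contains a point $x'$ with $x'_i=\ell$. If $i\in B$, some edge at $x$ decreases the $i$th coordinate, so $x_i\geq\ell$ and we put $x'=x$. In both cases $x'-\ell e_i$ is nonnegative and supported on $B$. Hence $L-\ell D_i$ is nef. It follows that $(L-\deg y)\cdot C\geq(1-|y|/\ell)\,L\cdot C$ for every invariant curve $C$, which gives both claims.
\end{proof}

For $s\in\N^r$ and $A\in\Pic(X)$ define
$$\Fac(s,A)=\{x\in\Z^r:0\leq x\leq s,\ \deg x=A\}.$$
A smooth polytope with the origin in its interior has the form $P=\{p:\langle p,v_i\rangle\geq-s_i\}$, where all $s_i\geq1$ and $L=\deg s$ is ample. For $g\in M$ we then have
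\begin{equation}\tag{$\ast$}\label{eqn:sym}
g\in P\cap-P\iff-s\leq g\leq s\iff s+g\in\Fac(2s,L).
\end{equation}

\subsection{Blocks and types}

\begin{definition}\label{def:block}
Fix a partition of $\{1,\dots,r\}$ into $m$ \emph{blocks} such that no cobasis contains two elements of the same block. A \emph{type} is the set of $\rho$ blocks met by some cobasis. A \emph{transversal} of a type consists of one index from each of its blocks.
\end{definition}

We may take $m\leq2^\rho-1$ by grouping the $D_i$ according to their images in $\Pic(X)/2\Pic(X)$. Indeed, a cobasis remains a basis modulo $2$, and every index lies in a cobasis. This pigeonhole argument is due to Choi--Park \cite{cp}.

The following is the triangular structure of a smooth fan over a product of simplices \cite{bat,cms}. We include the short proof.

\begin{lemma}\label{lem:tri}
Every transversal of a type is a cobasis. One can order the blocks of the type as $T_1,\dots,T_\rho$ and choose a transversal $b_1,\dots,b_\rho$ so that
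$$D_i\in D_{b_j}+V_{j+1}\quad\text{for all }i\in T_j,\qquad\text{where }V_j=\operatorname{span}_\R(D_{b_j},\dots,D_{b_\rho}).$$
\end{lemma}

\begin{proof}
Let $B$ be a cobasis, let $i\in B$, and let $i'\neq i$ lie in the same block. Crossing the wall opposite to $v_{i'}$ gives a cobasis obtained by exchanging one element of $B$ for $i'$. That element must be $i$, which proves the first claim. The coefficient of $D_i$ in the expansion of $D_{i'}$ in $B$ is $\pm1$. It is positive because an ample class has positive coordinates in both cobases. Thus all transversals have the same determinant.

Fix a transversal $b_1,\dots,b_\rho$. For $j\neq l$ draw an arrow $j\to l$ if some $D_i$ with $i\in T_j$ has a nonzero coefficient on $D_{b_l}$. Suppose there is a directed cycle, and take a shortest one. It has no chords. Replacing each $b_j$ on the cycle by an index responsible for the outgoing arrow therefore multiplies the determinant by $1\pm c$, where $c$ is a product of nonzero integers. This is a contradiction, so the blocks can be ordered with all arrows pointing forwards.
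\end{proof}

We fix such an ordering for each type. Working in one type, let $\varepsilon_j$ be the coefficient of $D_{b_j}$. A class $R\in V_j$ has, in any transversal, coordinate zero at $T_1,\dots,T_{j-1}$ and coordinate $\varepsilon_j(R)$ at $T_j$.

Let $\cC_j\subseteq V_j$ be the convex cone of classes whose coordinates at $T_j,\dots,T_\rho$ are nonnegative in every transversal. Define $\cC_j^\circ$ in the same way with positive coordinates. Then $\cC_1$ contains the nef cone, $\cC_1^\circ$ contains the ample cone, and $\cC_{\rho+1}=\cC^\circ_{\rho+1}=\{0\}$. We have
\begin{equation}\tag{$\diamondsuit$}\label{eqn:step}
R\in\cC_j,\quad E\in\operatorname{conv}\{D_i:i\in T_j\}\quad\Longrightarrow\quad R-\varepsilon_j(R)E\in\cC_{j+1},
\end{equation}
and likewise for $\cC^\circ$. For $E=D_i$ this is the definition, and the general case follows by convexity.

\subsection{Averaging and rounding}

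Suppose $\theta\in\R^r_{\geq0}$ restricts to a probability vector on each block, and put $\overline D_T=\sum_{i\in T}\theta_iD_i$. For a type $\tau$, the classes $\overline D_T$ with $T\in\tau$ form a basis of $\Pic(X)_\R$ by Lem.~\ref{lem:tri}. Denote the dual basis by $\beta^\tau_T$.

Choose a random transversal $B$ of $\tau$, picking its elements independently according to $\theta$. All transversals have the same determinant, so Cramer's rule and multilinearity give
\begin{equation}\tag{$\spadesuit$}\label{eqn:mean}
\beta_T^\tau(R)=\mathbb{E}\,[\text{coordinate of $R$ at $T$ in }B].
\end{equation}
Define $\Psi_\tau(R)=\sum_{T\in\tau}\beta^\tau_T(R)\,\theta|_T\in\R^r$. This vector is linear in $R$, has degree $R$, and is supported on the blocks of $\tau$. By (\ref{eqn:mean}) it is nonnegative when $R$ is nef.

\begin{lemma}\label{lem:avg}
Let $s\in\N^r$ have ample degree $L$, and choose $\theta$ with $s|_T=s(T)\,\theta|_T$ for every block $T$. Then $s=\sum_\tau\lambda_\tau\Psi_\tau(L)$ is a convex combination with at most $m$ nonzero terms.
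\end{lemma}

\begin{proof}
The points of $P_L$ that are proportional to $\theta$ on each block form a polytope containing $s$. It is isomorphic to $\{u\in\R^m_{\geq0}:\sum_Tu_T\overline D_T=L\}$. Thus it has dimension less than $m$, and each of its vertices $x$ is supported on at most $\rho$ blocks.

As a point of $P_L$, such an $x$ is a convex combination of vertices of $P_L$, so its support contains a cobasis. The blocks supporting $x$ therefore form a type $\tau$, and $x=\Psi_\tau(L)$. Now apply Carath\'eodory's theorem.
\end{proof}

We will round by the linear algebra argument of Beck--Fiala \cite{bf}.

\begin{lemma}\label{lem:round}
Let $s\in\N^r$ and $s=\xi^1+\dots+\xi^c$ with $\xi^h\in\R^r_{\geq0}$. Then $s=x^1+\dots+x^c$ with $x^h\in\N^r$, $\supp x^h\subseteq\supp\xi^h$ and
$$\deg x^h=\deg\xi^h+\deg g^h,$$
where $g^h\in\R^r$ is supported on $\supp s$ and $|g^h|\leq(c-1)\rho$.
\end{lemma}

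\begin{proof}
Consider all ways of dividing each unit of index $i$ fractionally among the colours $h$ with $\xi^h_i>0$, so that colour $h$ has total class $\deg\xi^h$. These form a nonempty polytope, cut out of a product of simplices by $(c-1)\rho$ linear equations. At a vertex at most $(c-1)\rho$ units receive more than one colour. Give each such unit entirely to one of its colours.
\end{proof}

\section{Proof of the conjectures for long edges}

Throughout this section $t=(2\rho+1)m$. Lem.~\ref{lem:nef} bounds the numbers $D_i\cdot C$ from above, but they can be arbitrarily negative. Our first step removes the variables for which this matters. It makes repeated use of a basis of maximal volume, also known as an Auerbach basis or barycentric spanner.

\begin{lemma}\label{lem:span}
Let $s\in\N^r$ and let $A_1,\dots,A_c\in\Pic(X)$ satisfy $\ell(A_h)\geq2\rho t$. There are $y_1,\dots,y_c\in\N^r$ with $|y_h|\leq\rho t$ and $s^*:=s-\sum_hy_h\geq0$ such that each $A_h^*:=A_h-\deg y_h$ is ample and
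$$A_h^*\pm tD_i\text{ is nef for all }i\in\supp s^*.$$
\end{lemma}

\begin{proof}
We remove $ct$ sets of units from $s$ in turn. Each time we take units whose classes form a basis, of maximal volume, of the span of the classes of the remaining units. If no units remain we take the empty set. Each set has at most $\rho$ units. By Cramer's rule, every $D_i$ with $i\in\supp s^*$ is a combination of the classes in any one of these sets, with coefficients in $[-1,1]$.

Divide the sets into $c$ groups of $t$, and let $y_h$ be the union of the $h$th group. For $i\in\supp s^*$ we can write $tD_i=\sum_uc_uD_u$, where $u$ runs over the units of $y_h$ and $|c_u|\leq1$. Then
$$A_h^*\pm tD_i=A_h-\sum_u(1\mp c_u)D_u.$$
The coefficients $1\mp c_u$ are nonnegative and sum to at most $2\rho t$, so this class is nef by Lem.~\ref{lem:nef}. The same lemma shows that $A_h^*$ is ample.
\end{proof}

Let $M_s$ be the lattice of vectors in $M$ supported on $\supp s$.

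\begin{definition}
A point $x\in\Fac(s,A)$ is \emph{free} if $\Fac(s,A)-x$ contains a basis of $M_s$.
\end{definition}

Next we treat monomials supported on one type. Part (1) below is a version of the integer decomposition property for products of simplices; compare \cite{cll}.

\begin{lemma}\label{lem:tower}
Let $z\in\N^r$ be supported on the blocks of a type, and let $\deg z=R+R'$ with $R,R'\in\Pic(X)$.
\begin{enumerate}
\item If $R$ and $R'$ are nef, then $\Fac(z,R)\neq\emptyset$.
\item If $R$ and $R'$ are ample, then every point of $\Fac(z,R)$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the statements by descending induction on $j$ for $z$ supported on $T_j\cup\dots\cup T_\rho$, with $R,R'\in\cC_j$ in (1) and $R,R'\in\cC_j^\circ$ in (2). For $j=\rho+1$ there is nothing to prove.

Put $a=\varepsilon_j(R)$ and $a'=\varepsilon_j(R')$. These are nonnegative integers with $a+a'=z(T_j)$. Take any integral $y$ with $0\leq y\leq z|_{T_j}$ and $|y|=a$. By (\ref{eqn:step}), the classes $R-\deg y$ and $R'-\deg(z|_{T_j}-y)$ lie in $\cC_{j+1}$. By induction, every such $y$ extends to a point of $\Fac(z,R)$. This proves (1).

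For (2), let $x\in\Fac(z,R)$ and $y=x|_{T_j}$. By induction and (\ref{eqn:step}) for $\cC^\circ$, the set $\Fac(z,R)-x$ contains a basis of the kernel of the restriction map $M_z\to\Z^{T_j}$. The image of this map lies in the lattice $H$ of vectors with sum zero supported on $T_j\cap\supp z$.

Since $a,a'>0$, the sets
$$U=\{i\in T_j:y_i>0\},\qquad U'=\{i\in T_j:y_i<z_i\}$$
are nonempty, and they cover $T_j\cap\supp z$. The graph joining each $i\in U$ to each $i'\in U'\setminus\{i\}$ is therefore connected. The vectors $e_{i'}-e_i$ along a spanning tree form a basis of $H$. Each $y+e_{i'}-e_i$ extends to a point of $\Fac(z,R)$, so this basis lifts to $\Fac(z,R)-x$. Together with the basis of the kernel, the lifts form a basis of $M_z$.
\end{proof}

Freeness passes to larger monomials in the following way.

\begin{lemma}\label{lem:ext}
Let $s=z+y+y'$ in $\N^r$, let $u\in\Fac(z,A-\deg y)$ be free, and put $S=\supp s\setminus\supp z$. Suppose that for each $i\in S$ some point of $\Fac(s,A)$ restricts on $S$ to $y|_S+e_i$ or to $y|_S-e_i$. Then $u+y$ is a free point of $\Fac(s,A)$.
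\end{lemma}

\begin{proof}
The kernel of the restriction map $M_s\to\Z^S$ is $M_z$. The set $\Fac(s,A)-(u+y)$ contains a basis of $M_z$ and a lift of a basis of $\Z^S$.
\end{proof}

\begin{prop}\label{prop:free}
Let $s\in\N^r$ and $\deg s=A+A'$ with $A,A'\in\Pic(X)$.
\begin{enumerate}
\item If $\ell(A),\ell(A')\geq2\rho t$, then $\Fac(s,A)\neq\emptyset$.
\item If $\ell(A),\ell(A')\geq3\rho t+1$, then $\Fac(s,A)$ has a free point. If moreover $A=A'$ and $s=2s_0$ with $s_0$ integral, then $s_0$ is free.
\end{enumerate}
\end{prop}

\begin{proof}
By Lem.~\ref{lem:span} we can write $s=s^*+y+y'$ with $|y|,|y'|\leq\rho t$. Here $A^*=A-\deg y$ and $A'^*=A'-\deg y'$ are ample, and they remain nef after adding $\pm tD_i$ for any $i\in\supp s^*$.

Apply Lem.~\ref{lem:avg} to $s^*$. Put $\Phi=\sum_\tau\lambda_\tau\Psi_\tau$, and let $\Psi=\Psi_\tau$ for a type with $\lambda_\tau\geq1/m$. Then
$$s^*=\tfrac1m\Psi(A^*+A'^*)+\big(\Phi-\tfrac1m\Psi\big)(A^*)+\big(\Phi-\tfrac1m\Psi\big)(A'^*)$$
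is a sum of three nonnegative vectors. Lem.~\ref{lem:round} rounds this to $s^*=z+x+x'$, with $z$ supported on the blocks of $\tau$.

Set $R=A^*-\deg x$ and $R'=A'^*-\deg x'$, so that $\deg z=R+R'$. For some $g$ supported on $\supp s^*$ with $|g|\leq2\rho$ we have
$$R=\tfrac1mA^*-\deg g=\tfrac1tA^*+\big(\tfrac{2\rho}tA^*-\deg g\big).$$
The last bracket is nef, because $\frac1tA^*\pm D_i$ is nef for $i\in\supp s^*$. The same computation applies to $R'$. Hence
\begin{equation}\tag{$\heartsuit$}\label{eqn:res}
R,R'\text{ are ample, and }R\pm D_i,\ R'\pm D_i\text{ are nef for all }i\in\supp s^*.
\end{equation}
By Lem.~\ref{lem:tower} there is a point $u\in\Fac(z,R)$, and then $u+x+y\in\Fac(s,A)$. This proves (1).

We show that this point is free under the hypothesis of (2). By Lem.~\ref{lem:tower}, $u$ is free. Let $i\in\supp s^*\setminus\supp z$. One of $x,x'$ contains a unit of index $i$, and we move it to the other. This replaces $(R,R')$ by $(R\pm D_i,R'\mp D_i)$. By (\ref{eqn:res}) and Lem.~\ref{lem:tower}(1), we can still factor $z$ with these degrees. So Lem.~\ref{lem:ext} shows that $u+x$ is free in $\Fac(s^*,A^*)$.

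Now let $S=\supp s\setminus\supp s^*$ and $i\in S$. Move a unit of index $i$ between $y|_S$ and $y'|_S$, and call the results $w$ and $w'$. Then $w+w'=s|_S$ and $|w|,|w'|\leq\rho t+1$. By Lem.~\ref{lem:nef},
$$\ell(A-\deg w)\geq2\rho t\quad\text{and}\quad\ell(A'-\deg w')\geq2\rho t.$$
Part (1), applied to $s-s|_S$ and these two classes, gives a point of $\Fac(s,A)$ that restricts to $w$ on $S$. By Lem.~\ref{lem:ext}, $u+x+y$ is free.

Finally suppose $A=A'$ and $s=2s_0$. We make the choices symmetrically. Apply Lem.~\ref{lem:span} with $c=1$ to $s_0$, and put $y'=y$ and $s^*=2(s_0-y)$. Apply Lem.~\ref{lem:avg} to $s_0-y$, which has degree $A^*$. Then round
$$s_0-y=\tfrac1m\Psi(A^*)+\big(\Phi-\tfrac1m\Psi\big)(A^*)$$
to $s_0-y=u+x$. With $x'=x$ and $z=2u$ we have $R=R'=\deg u$, and (\ref{eqn:res}) holds as before. The argument above shows that $u+x+y=s_0$ is free.
\end{proof}

\begin{thm}\label{thm:long}
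Let $P$ be a smooth polytope with the origin in its interior, all of whose edges have lattice length at least $3\rho(2\rho+1)m+3$. Then $P\cap-P$ contains a basis of $M$. Such a basis can be found in any facet of $P$ at lattice distance one from the origin.
\end{thm}

\begin{proof}
Let $s$ and $L=\deg s$ describe $P$ as in (\ref{eqn:sym}). By Prop.~\ref{prop:free}, $s$ is a free point of $\Fac(2s,L)$. Since $s$ has full support, this is the first claim.

Suppose $s_j=1$. The vector $s'=2s-2e_j$ has degree $L+(L-2D_j)$, and $\ell(L-2D_j)\geq3\rho t+1$. So $\Fac(s',L)$ has a free point $a_1$. Choose $a_2,\dots,a_n\in\Fac(s',L)$ such that the differences $a_h-a_1$ form a basis of $M_{s'}=\{g\in M:g_j=0\}$.

The vectors $a_1-s,\dots,a_n-s$ lie in $P\cap-P$ by (\ref{eqn:sym}). Each has $j$th coordinate $-1$. Hence they lie in the $j$th facet and form a basis of $M$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ithm:long}]
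Taking $m\leq2^\rho-1$ gives $3\rho(2\rho+1)m+3\leq9\rho^22^\rho$.
\end{proof}

\section{Bounds for arbitrary edge lengths}

When $P$ has short edges we cannot afford to remove variables. We instead exchange two variables of the same block and compensate in the later blocks of a type.

\begin{thm}\label{thm:almost}
Let $P$ be a smooth $n$-dimensional polytope with the origin in its interior. Then $M$ has a basis with at least $n-9\rho^3m^2$ elements in $P\cap-P$.
\end{thm}

Let $s$ and $L=\deg s$ describe $P$, and write $s=\sum_\tau\lambda_\tau\Psi_\tau(L)$ as in Lem.~\ref{lem:avg}. For each block $T$ fix a type $\tau\ni T$ with $\lambda_\tau\beta^\tau_T(L)\geq s(T)/m$. While discussing $T$ we write this type as $T_1,\dots,T_\rho$ with $T=T_j$, and abbreviate $\beta_l=\beta^\tau_{T_l}$.

Repeated use of (\ref{eqn:step}) shows that $L'=\sum_{l\geq j}\beta_l(L)\overline D_{T_l}$ lies in $\cC_j$, and that
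$$N_i:=L'/\beta_j(L)-D_i\in\cC_{j+1}\qquad\text{for }i\in T.$$
Define the \emph{weight} of $i\in T$ to be
$$\varphi_i=\sum_{l>j}\frac{\beta_l(N_i)}{s(T_l)}\geq0.$$
The $\theta$-average of the $N_i$ is $\sum_{l>j}(\beta_l(L)/\beta_j(L))\overline D_{T_l}$, and $\lambda_\tau\beta_l(L)\leq s(T_l)$. Therefore
\begin{equation}\tag{$\clubsuit$}\label{eqn:weight}
\sum_{i\in T}s_i\varphi_i=\sum_{l>j}\frac{s(T)\,\beta_l(L)}{\beta_j(L)\,s(T_l)}\leq\rho m.
\end{equation}

Every index now has a weight. Call $i\in T$ \emph{light} if $\varphi_i\leq2\rho^2m/s(T)$. By (\ref{eqn:weight}), at least $(1-\frac1{2\rho})s(T)$ of the units of $s$ in $T$ have light index. Let $i_T\in T$ be an index of least weight.

\begin{lemma}\label{lem:exchange}
For each $l>j$ there is an ordering of the light units of $T_l$, depending on $T$, with the following property. For every $i\in T\setminus\{i_T\}$ with $\varphi_i\leq\frac18$ there is a vector
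$$g^i=e_i-e_{i_T}+\sum_{l>j}\pm h_l\in M,$$
where $h_l$ is an initial segment of the light units of $T_l$ and $|h_l|\leq4\varphi_is(T_l)$. In particular $g^i\in P\cap-P$.
\end{lemma}

\begin{proof}
Let $\theta'$ be obtained from $\theta$ by conditioning on the light indices in each block. Let $\overline D'_{T_l}$ and $\beta'_l$ be the resulting basis and dual basis. Since $(1-\frac1{2\rho})^{\rho}\geq\frac12$, formula (\ref{eqn:mean}) gives $0\leq\beta'_l\leq2\beta_l$ on $\cC_1$.

Consider the linear form $F=\sum_l\beta'_l/s(T_l)$, and order the light units of $T_l$ by decreasing value of $F$ on their classes. If $E$ is the average class of a nonempty initial segment, then $F(E)\geq F(\overline D'_{T_l})>0$.

For $l=j+1,\dots,\rho+1$ we construct a real class $Y_l$ and an integral class $\delta_l$ with
$$Y_l\pm\delta_l\in\cC_l\quad\text{and}\quad F(Y_l)\leq4\varphi_i.$$
Start with
$$Y_{j+1}=N_i+N_{i_T},\qquad\delta_{j+1}=N_i-N_{i_T}=D_{i_T}-D_i.$$
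Given $Y_l$ and $\delta_l$ with $l\leq\rho$, put $y=\varepsilon_l(Y_l)=\beta'_l(Y_l)$ and $\nu=\varepsilon_l(\delta_l)\in\Z$. Then
$$|\nu|\leq y\leq F(Y_l)\,s(T_l)\leq4\varphi_is(T_l)\leq\tfrac12s(T_l).$$
So we may let $h_l$ consist of the first $|\nu|$ light units of $T_l$. Let $E$ be their average class, or $E=\overline D'_{T_l}$ if $\nu=0$. Put
$$Y_{l+1}=Y_l-yE,\qquad\delta_{l+1}=\delta_l-\nu E=\delta_l\mp\deg h_l.$$
Then $Y_{l+1}\pm\delta_{l+1}\in\cC_{l+1}$ by (\ref{eqn:step}), and $F(Y_{l+1})\leq F(Y_l)$.

As $\cC_{\rho+1}=\{0\}$, we end with $\delta_{\rho+1}=0$. This says that $\deg g^i=0$. Finally $-s\leq g^i\leq s$, because $h_l\leq s|_{T_l}$ and $s_i,s_{i_T}\geq1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:almost}]
Different types may order the blocks differently, so the vectors $g^i$ need not be triangular as they stand. We correct this by discarding, for each block $T$:
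\begin{itemize}
\item the index $i_T$;
\item the indices $i\in T$ with $\varphi_i>\frac18$, of which there are at most $8\rho m$ by (\ref{eqn:weight});
\item for each $l>j$, the indices of the first $8\rho^2m$ light units of $T_l$ in the ordering of Lem.~\ref{lem:exchange}, or of all of them if there are fewer.
\end{itemize}
In total we discard at most
$$m\big(1+8\rho m+8(\rho-1)\rho^2m\big)\leq9\rho^3m^2$$
indices. Let $S$ be the set of those that remain. For each $i\in S$, Lem.~\ref{lem:exchange} provides $g^i\in M\cap P\cap-P$ with $i$th coordinate $1$.

Order $S$ by listing first the indices that are not light, and then the light ones in increasing order of $s(T)$, where $T$ is the block of the index. Any index of $S\setminus\{i\}$ in the support of $g^i$ is light. If $i$ is itself light and $s(T_l)\leq s(T)$, then $|h_l|\leq4\varphi_is(T_l)\leq8\rho^2m$, so $h_l$ is supported on discarded indices. In all cases, then, $g^i$ vanishes at the elements of $S$ that precede $i$.

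The restriction map $M\to\Z^S$ therefore sends the $g^i$ to a basis of $\Z^S$. Adding a basis of its kernel gives a basis of $M$. Since $|S|\geq r-9\rho^3m^2\geq n-9\rho^3m^2$, the theorem follows.
\end{proof}

Taking $m<2^\rho$ gives Thm.~\ref{ithm:almost}.

\begin{thebibliography}{99}

\bibitem{bat} V.~V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991), 569--585.

\bibitem{bf} J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.

\bibitem{cms} S.~Choi, M.~Masuda and D.~Y.~Suh, \emph{Quasitoric manifolds over a product of simplices}, Osaka J. Math. 47 (2010), 109--129.

\bibitem{cp} S.~Choi and H.~Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. 69 (2017), 767--789.

\bibitem{cls} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

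\bibitem{cps} L.~Crespo, \'A.~Pelayo and F.~Santos, \emph{Ewald's conjecture and integer points in algebraic and symplectic toric geometry}, arXiv:2310.10366.

\bibitem{cll} J.~Curtis, T.~Le and C.~Lowen, \emph{On smooth combinatorial products of simplices}, arXiv:2609.25181.

\bibitem{ewa} G.~Ewald, \emph{On the classification of toric Fano varieties}, Discrete Comput. Geom. 3 (1988), 49--54.

\bibitem{mcd} D.~McDuff, \emph{Displacing Lagrangian toric fibers via probes}, in Low-dimensional and symplectic topology, Proc. Sympos. Pure Math. 82, American Mathematical Society, 2011, 131--160.

\bibitem{mus} M.~Musta\c{t}\u{a}, \emph{Vanishing theorems on toric varieties}, Tohoku Math. J. 54 (2002), 451--470.

\bibitem{obr} M.~{\O}bro, \emph{Classification of smooth Fano polytopes}, PhD thesis, University of Aarhus, 2007.

\bibitem{tu} B.~Tu, \emph{Unimodular defect and semisimple Demazure roots of smooth Fano polytopes}, arXiv:2610.26125.

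\end{thebibliography}

\end{document}
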